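\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\uhp}{\mathscr{H}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\cW{\mathcal{W}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\bM{\mathbf{M}}
\newcommand\tbtmat[4]{\left(\begin{smallmatrix}{#1} & {#2} \\ {#3} & {#4}\end{smallmatrix}\right)}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\IM}{Im}
\allowdisplaybreaks

\begin{document}

\title[Ranks and $NT$ functions modulo powers of every prime]{Congruences modulo powers of every prime for ranks, cranks and Andrews-Beck $NT$ functions}
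\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Zhu determined the modular behavior of the differences $NT(s,p,n)-NT(p-s,p,n)$ of Beck's partition statistic. We study their congruences for all primes $p\geq5$. We prove that explicit combinations of these differences and of Dyson's rank counts $N(s,p,n)$ satisfy congruences of Ramanujan-Watson-Atkin type modulo arbitrarily high powers of $p$, while the modulus of the rank stays equal to $p$. The same holds for the crank and for $M_\omega$. We also give a necessary and sufficient condition for a prime $p\geq17$ to admit a congruence of Andrews-Beck type on a progression $pn+k$. It rules out all such congruences with at most three terms, and it produces one for $p=227$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and the main results}
Let $p(n)$ be the number of partitions of $n$. Ramanujan found that
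\[
p(5n+4)\equiv0\pmod5,\quad p(7n+5)\equiv0\pmod7,\quad p(11n+6)\equiv0\pmod{11}.
\]
Watson \cite{Wa} and Atkin \cite{At} extended these congruences to all powers of the three primes. For instance, $7^{\alpha+1}$ divides $p(n)$ whenever $\alpha\geq1$ and $7^{2\alpha}$ divides $24n-1$. Ahlgren and Boylan \cite{AB} proved that there is no other congruence $p(pn+k)\equiv0\pmod p$ with $p$ prime.

Dyson's rank of a partition is its largest part minus its number of parts. The crank of Andrews and Garvan \cite{AnG} is the largest part if there are no ones. If there are $\omega>0$ ones, it is the number of parts exceeding $\omega$, minus $\omega$. Let $N(s,p,n)$ and $M(s,p,n)$ count the partitions of $n$ whose rank, respectively crank, is $\equiv s\pmod p$. When $p\mid24n-1$, the rank is equidistributed modulo $p=5,7$ \cite{ASD} and the crank is equidistributed modulo $p=5,7,11$ \cite{AnG,Ga88}.

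Beck introduced weighted versions of these counts. In $NT(s,p,n)$ each partition counted by $N(s,p,n)$ is weighted by its number of parts. In $M_\omega(s,p,n)$ each partition with crank $\equiv s\pmod p$ is weighted by its number of ones. Andrews \cite{An21} proved Beck's conjectures, one of which is
\begin{equation}\label{eq:beck}
\sum_{s=1}^4s\,NT(s,5,5n+4)\equiv0\pmod5.
\end{equation}
Chern \cite{Ch3} listed over 70 congruences of this type for $p=5,7,11,13$, including conjectures of Chan, Mao and Osburn \cite{CMO}. Building on work of Mao, Chen and Zhu \cite{CZ} isolated the modular object behind such results. Put
\begin{align*}
d_0(s,n)&:=N(s,p,n)-\frac{p(n)}p,\\
d_1(s,n)&:=NT(s,p,n)-NT(p-s,p,n)-\sum_{r=1}^{p-1}\frac{p-2r}{2p}N(r-s,p,n).
\end{align*}
The generating function of $d_0$ is mock modular of weight $1/2$. That of $d_1$ is the function $D_{NT}(s,p)$ of \cite{CZ}, and it has weight $3/2$. Chen and Zhu described its $p$-dissection for every prime $p\geq5$ and computed it for $p=5,7$.

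Two questions arise. What takes the place of the Ramanujan-Watson-Atkin congruences for these functions when $p$ is an arbitrary prime? And which primes admit a congruence like \eqref{eq:beck}?

Several kinds of congruences are known for general primes. Mahlburg \cite{Mah} and Bringmann and Ono \cite{BO} proved the existence of congruences on progressions that involve unspecified auxiliary primes. Atkin and Garvan \cite{AtG} found exact relations between rank and crank moments, which reduce modulo every large prime. Wang and Yang \cite{WY} proved congruences modulo powers of every prime for the series $E_w/\eta$ with $w=4,6,8,10,14$, which occur in the moments. Andrews-Beck congruences modulo prime powers were given by Mao \cite{Mao} and by Hong and Mao \cite{HM}. A congruence for moments modulo $p^\alpha$, however, is a statement about ranks modulo $p^\alpha$. Explicit families in which the modulus of the rank stays fixed are, to our knowledge, known only for individual small primes; see for example \cite{CCG}.

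In this paper we find such families for every prime. Let $\chi_a$ be the $\Z_p$-valued Dirichlet character modulo $p$ with $\chi_a(x)\equiv x^a\pmod p$ for $p\nmid x$. For $b\in\{0,1\}$ and even $w$ define
\begin{equation}\label{eq:defc}
S_a(s):=\sum_{i=1}^s\chi_a(2i-1),\qquad c_{b,w}(n):=\sum_{s=1}^{p-1}S_{w-1-b}(s)\,d_b(s,n).
\end{equation}
A special case of our main theorem (Theorem \ref{thm:main} below) is the following. For every prime $p\geq17$, every $w\in\{4,6,8,10,14\}$, both values of $b$ and all $\alpha\geq1$,
\begin{equation}\label{eq:headline}
c_{b,w}(n)\equiv0\pmod{p^\alpha}\qquad\text{whenever } p^{2\alpha}\mid24n-1.
\end{equation}
The theorem also covers $5\leq p\leq13$, the crank and $M_\omega$, and the odd powers $p^{2\alpha+1}$. For every other nontrivial character it gives a linear recurrence modulo powers of $p$, governed by a Hecke polynomial of level one.

When the character is the Legendre symbol, the weights are rational integers. For example, although the rank is not equidistributed modulo $11$, we have
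\begin{equation}\label{eq:ex11}
N(0,11,n)+N(1,11,n)\equiv N(3,11,n)+N(5,11,n)\pmod{11^\alpha}
\end{equation}
if $11^{2\alpha}\mid24n-1$. For $p=13$ and $13^{2\alpha}\mid24n-1$ we have
\begin{equation}\label{eq:ex13}
d_1(1,n)+2d_1(2,n)+d_1(3,n)+d_1(5,n)\equiv0\pmod{13^\alpha}.
\end{equation}

On the progressions $pn+k$ the picture is different. The Taylor coefficients of the rank generating function give rise to modular forms $\xi_4,\xi_6,\dots$ of level one that do not depend on $p$; see \eqref{eq:xi}. Call $p$ \emph{exceptional} if $q\frac{d}{dq}\xi_w\equiv0\pmod p$ for some even $w$ with $4\leq w\leq(p+3)/2$. We prove for $p\geq17$ that the differences $NT(s,p,pn+k)-NT(p-s,p,pn+k)$ satisfy a linear congruence modulo $p$ for some $k$ if and only if $p$ is exceptional (Corollary \ref{cor:iff}). Any three of the differences, and any three of the rank counts, are linearly independent modulo $p$ for every $p\geq17$ (Corollary \ref{cor:short}). The prime $227$ is exceptional, and
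\begin{equation}\label{eq:227}
\sum_{s=1}^{226}Q(s)\,NT(s,227,227n)\equiv0\pmod{227},
\end{equation}
where $Q(s)=286s^9-1287s^7+2310s^5-1902s^3+593s$. Sporadic primes of this kind were noticed for the crank in \cite{AtG}. We do not know whether there are finitely many exceptional primes.

\subsection{Appell-Lerch series at torsion points of order $p$}
The series behind \eqref{eq:headline} are character sums of values and derivatives of Appell-Lerch series at torsion points. Their level is divisible by $p$, so the Hecke operator argument of \cite{WY} is not available. Modular equations cannot be used uniformly in $p$ either. The proofs rest on the following facts.
\begin{itemize}
\item One application of the operator $U$ removes the nonholomorphic part, and the resulting form has a small denominator at the cusp $0$. See Proposition \ref{prop:cusp}.
\item The size of a form on the supersingular annuli of $X_0(p)$ bounds its filtration modulo $p$. The operator $U$ improves this bound by more than division by $p$ worsens it. See Proposition \ref{prop:K}.
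\item The mock modular Taylor coefficient stays nonmodular modulo $p$ on each progression $pn+k$ for which $1-24k$ is a nonzero square. See Lemma \ref{lem:nonmod}.
\item A Taylor coefficient of order $w>(p+3)/2$ is controlled modulo $p$ by the one of order $p+3-w$. See Proposition \ref{prop:reflect}.
\end{itemize}
Overconvergence has been applied to partition congruences by Calegari \cite{Ca}, and recently to general weakly holomorphic forms in \cite{Up}. The recurrences in Theorem \ref{thm:main} are in the spirit of Folsom, Kent and Ono \cite{FKO}. The use of theta cycles to exclude congruences goes back to Kiming and Olsson \cite{KO} and to \cite{AB}.

\subsection{Organization of the paper and notations}
Section \ref{sec:mod} contains the modular and $p$-adic estimates. The main theorem is proved in Section \ref{sec:main}. Section \ref{sec:pn} treats the progressions $pn+k$, and Section \ref{sec:ex} derives the examples.

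Throughout, $p\geq5$ is prime, $\tau$ lies in the upper half plane $\uhp$, $y=\IM\tau$, $q=e^{2\pi i\tau}$ and $\zeta=e^{2\pi i/p}$. We write $\eta=q^{1/24}\prod_{n\geq1}(1-q^n)$ and $\Delta=\eta^{24}$. The normalized Eisenstein series are $E_k$, and $B_k(x)$ are the Bernoulli polynomials. We fix an isomorphism $\C\cong\C_p$ and let $v_p$ be the valuation with $v_p(p)=1$. For a series $F$, $v_p(F)$ is the infimum over its coefficients. A series is \emph{integral} if its coefficients lie in $\Z_p\cap\Q(e^{2\pi i/(p-1)})$. On functions of period $24$ we set
\[
UF(\tau):=\frac1p\sum_{m=0}^{p-1}F\left(\frac{\tau+24m}p\right),\quad\text{so}\quad U\sum_nc(n)q^{n/24}=\sum_nc(pn)q^{n/24}.
\]

Let $\bM_k$ be the space of modular forms of weight $k$ and level one, $\overline\bM_k$ its reduction modulo $p$, and $\overline\bM=\sum_k\overline\bM_k$. We use the following facts from \cite[\S1]{Se73}. The ring $\overline\bM$ is graded by the weight modulo $p-1$. We have $E_{p-1}\equiv1$ and $E_{p+1}\equiv E_2$. Modulo $p$, the form $E_{p-1}$ has simple zeros at the supersingular points and no others, and $E_{p+1}$ does not vanish there. For homogeneous $f\neq0$, the filtration $\fil f$ is the least $k$ with $f\in\overline\bM_k$. We put $\fil(f/\eta^j)=\fil f-j/2$ and $\fil0=-\infty$.

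Let $N(m,n)$ be the number of partitions of $n$ with rank $m$. Conjugation sends a partition of rank $m$ to one of rank $-m$ having $m$ more parts. Hence
\begin{equation}\label{eq:conj}
NT(s,p,n)-NT(p-s,p,n)=-\sum_{m\equiv s\ (p)}m\,N(m,n).
\end{equation}
The same identity holds for $M_\omega$ and $M$, with the usual convention $M(\pm1,1)=1$, $M(0,1)=-1$. It follows by differentiating at $x=1$ the product $(1-q)\prod_{n\geq1}\frac{1-xq^{n+1}}{(1-zq^n)(1-xq^n/z)}$, in which $x$ marks ones and $z$ the crank \cite{Ch1}. In Sections \ref{sec:mod} and \ref{sec:main} we treat two cases together. In the \emph{rank case} we put $\ell=3$. In the \emph{crank case} we put $\ell=1$ and read $M$, $M_\omega$ for $N$, $NT$ in all definitions.

\section{Modularity}\label{sec:mod}
In this section and the next we fix $b\in\{0,1\}$ and an even integer $w$ with
\begin{equation}\label{eq:range}
4\leq w\leq p+1,\qquad(b,w)\neq(1,p+1).
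\end{equation}
Then $\chi:=\chi_{w-1-b}$ is nontrivial, and each nontrivial character modulo $p$ occurs exactly once. Put $S=S_{w-1-b}$, $\kappa=b+\frac12$ and
\[
F_{b,w}:=\sum_{n\geq0}c_{b,w}(n)q^{n-1/24}.
\]
Let $\varepsilon=1$ if $w=p-1$, and $\varepsilon=0$ otherwise. For $\gamma=\tbtmat{*}{*}{c}{d}\in\mathrm{SL}_2(\Z)$ write $(F|\gamma)(\tau)=(c\tau+d)^{-\kappa}F(\gamma\tau)$, and let $J=\tbtmat0{-1}10$.

\subsection{Appell-Lerch series}
With $a=e^{2\pi iu}$, let
\begin{align*}
\phi(u;\tau)&:=\frac1{a^{1/2}-a^{-1/2}}\sum_{m,n}N(m,n)a^mq^{n-1/24},\\
A_\ell(u;\tau)&:=a^{\ell/2}\sum_{n\in\Z}\frac{(-1)^nq^{\ell n(n+1)/2}}{1-aq^n}.
\end{align*}
The Lambert series for the crank and the rank \cite{Ga88} say that $\phi=-A_1/\eta$ if $\ell=1$, and $\phi=-A_3/\eta-a^{1/2}q^{-1/24}$ if $\ell=3$. This continues $\phi$ to all $u\notin\Z\tau+\Z$. Zwegers' completion $\widehat A_\ell$ (\cite[Theorem 4]{Zw}, see also \cite[\S2.1]{CZ}) satisfies
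\begin{align}
\widehat A_\ell(u+n\tau+m;\tau)&=(-1)^{n+m}a^{\ell n}q^{\ell n^2/2}\widehat A_\ell(u;\tau),\qquad m,n\in\Z,\label{eq:ell}\\
\widehat A_\ell(u;\gamma\tau)&=(c\tau+d)e^{-\pi i\ell c(c\tau+d)u^2}\widehat A_\ell\big((c\tau+d)u;\tau\big).\label{eq:modA}
\end{align}
Put $\widehat\phi=-\widehat A_\ell/\eta$. For $\ell=1$ we have $\widehat\phi=\phi$. For $\ell=3$, the two theta factors in Zwegers' correction term equal $-iq^{-1/6}\eta$ and $-iq^{-2/3}\eta$. Substituting them gives
\begin{equation}\label{eq:hat}
\widehat\phi=\phi-\frac12\sum_{t\in\Z}\left(\frac{12}t\right)\left\{\sgn t-E\left(\Big(\frac t6+\frac{\IM u}y\Big)\sqrt{6y}\right)\right\}a^{-t/2}q^{-t^2/24},
\end{equation}
where $E(x)=2\int_0^xe^{-\pi t^2}dt$. Let $\partial=\frac1{2\pi i}\frac\partial{\partial u}$, $\phi_b=\partial^b\phi$ and $\widehat\phi_b=\partial^b\widehat\phi$. Let $\mathfrak g=\sum_{j=1}^{p-1}\overline\chi(j)\zeta^j$, so that $\sum_j\overline\chi(j)\zeta^{jt}=\chi(t)\mathfrak g$ for all $t\in\Z$.

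\begin{lemma}\label{lem:gen}
The series $p^\varepsilon F_{b,w}$ is integral, and
\begin{equation}\label{eq:gen}
F_{b,w}=\frac{(-1)^b}{\mathfrak g}\sum_{j=1}^{p-1}\overline\chi(j)\,\phi_b(2j/p;\tau).
\end{equation}
\end{lemma}
\begin{proof}
Let
\[
X(m)=\frac1{\mathfrak g}\sum_{j=1}^{p-1}\overline\chi(j)\frac{\zeta^{2jm}}{\zeta^j-\zeta^{-j}}.
\]
This function has period $p$ and mean zero, and $X(m)-X(m-1)=\chi(2m-1)$. Extending $S$ periodically, we get
\begin{equation}\label{eq:X}
X(m)=S(m)-\frac1p\sum_{s=1}^{p-1}S(s).
\end{equation}
For $b=0$ the coefficient of $q^{n-1/24}$ on the right of \eqref{eq:gen} is $\sum_mX(m)N(m,n)$, which equals $c_{0,w}(n)$.

For $b=1$ the character is even, so $X$ is odd and $X=S$. The operator $\partial$ multiplies $a^m/(a^{1/2}-a^{-1/2})$ by $m-\frac{a+1}{2(a-1)}$. At $a=\zeta^{2j}$ this factor equals $m+\sum_{r=1}^{p-1}\frac{p-2r}{2p}a^r$. The coefficient is therefore
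\[
-\sum_mN(m,n)\Big(mS(m)+\sum_{r=1}^{p-1}\frac{p-2r}{2p}S(m+r)\Big),
\]
and this equals $c_{1,w}(n)$ by \eqref{eq:conj}.

In both cases the denominator is at most $p$, and it disappears if $\sum_{r=0}^{p-1}r^bS(m+r)\equiv0\pmod p$ for all $m$. Modulo $p$ the summand is a polynomial in $r$. Its degree is $w$ if $w\leq p-1$, and $2$ if $w=p+1$. So the sum vanishes unless $w=p-1$.
\end{proof}

\subsection{Behavior at cusps}
Let $f$ run over the weakly holomorphic forms of weight $b+1$ and character $\chi$ on $\Gamma_0(p)$. Let $\cW_0$, respectively $\cW_1$, be the space of those quotients $f(\tau)/\eta(\tau)$, respectively $f(\tau)/\eta(p\tau)$, whose expansions contain only positive powers of $q$.

The function $\Phi=\eta(p^2\tau)/\eta(\tau)$ is invariant under $\Gamma_0(p^2)$. The operator $U$ takes functions of level $p$ or $p^2$ and character $\chi$ to functions of level $p$ and character $\chi$. Moreover
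\begin{equation}\label{eq:swap}
U\frac{f}{\eta(\tau)}=\frac{U(\Phi f)}{\eta(p\tau)},\qquad U\frac f{\eta(p\tau)}=\frac{Uf}{\eta(\tau)}.
\end{equation}
Hence $U\cW_0\subseteq\cW_1$ and $U\cW_1\subseteq\cW_0$.

\begin{prop}\label{prop:cusp}
The series $G=p^\varepsilon UF_{b,w}$ is an integral element of $\cW_1$, and
\[
v_p(G|J)\geq-2-\frac1{p-1}.
\]
\end{prop}
\begin{proof}
Define $\widehat F$ by \eqref{eq:gen} with $\widehat\phi_b$ in place of $\phi_b$, and write $x=2j/p$. By \eqref{eq:hat}, the difference $\widehat\phi_b(x)-\phi_b(x)$ has the form $\sum_t\zeta^{-jt}\beta_t(y)q^{-t^2/24}$. Here $\beta_t(y)$ is independent of $j$ and tends to $0$ as $y\to\infty$. Thus
\[
\widehat F-F_{b,w}=(-1)^b\sum_t\chi(-t)\beta_t(y)q^{-t^2/24}.
\]
Only integers $t$ prime to $p$ occur, so $U\widehat F=UF_{b,w}$.

For $\gamma\in\Gamma_0(p)$, equations \eqref{eq:ell} and \eqref{eq:modA} give
\begin{equation}\label{eq:G0p}
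(\eta\widehat\phi_b)(x;\gamma\tau)=(c\tau+d)^{b+1}e^{\pi i\ell cdx^2}(\eta\widehat\phi_b)(dx;\tau).
\end{equation}
The exponential is $1$ if $p^2\mid c$. So $\eta\widehat F$ transforms with weight $b+1$ and character $\chi$ on $\Gamma_0(p^2)$. By \eqref{eq:swap}, the holomorphic function $\eta(p\tau)G$ does so on $\Gamma_0(p)$. Clearly $G$ contains only positive powers of $q$.

It remains to expand $G$ at $0$. For $0<m<p$ choose $e_m$ with $24me_m\equiv-1\pmod p$. Then $\tbtmat{24m}{-1}p0=\gamma_m\tbtmat1{e_m}0p$ with $\gamma_m\in\Gamma_0(p)$, and
\begin{equation}\label{eq:at0}
p^{-\varepsilon}G|J=p^{\kappa-1}(\widehat F|J)(p\tau)+\frac1p\sum_{m=1}^{p-1}(\widehat F|\gamma_m)\Big(\frac{\tau+e_m}p\Big).
\end{equation}
The left side is holomorphic. We may therefore replace each term on the right by its holomorphic part, that is, replace each Fourier coefficient by its limit as $y\to\infty$.

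By \eqref{eq:G0p}, the holomorphic part of $\widehat\phi_b(x)|\gamma_m$ is a root of unity times $\phi_b(dx)$. Since $v_p(\zeta^j-\zeta^{-j})=1/(p-1)$, its valuation is at least $-2/(p-1)$.

By \eqref{eq:modA}, $\widehat\phi_b(x)|J$ is a root of unity times
\[
q^{-\ell x^2/2}\big((\partial-\ell x)^b\widehat\phi\big)(x\tau;\tau).
\]
Expanding geometric series shows that $\phi(x\tau;\tau)$ and $(\partial\phi)(x\tau;\tau)$ have coefficients in $\Z[\frac12]$. At $u=x\tau$ the brace in \eqref{eq:hat} tends to $\sgn t-\sgn(t+6x)$, and its derivative tends to $0$. So the correction contributes finitely many terms, again with coefficients in $\Z[\frac12]$. The holomorphic part of $\widehat\phi_b(x)|J$ thus has valuation at least $-b$.

All these holomorphic parts have exponents bounded below, so $G\in\cW_1$. The Gauss sum of $\chi$ is divisible by $1-\zeta$, and its product with $\mathfrak g$ is $\pm p$. Hence $v_p(\mathfrak g)\leq\frac{p-2}{p-1}$. The first term of \eqref{eq:at0} therefore has valuation at least $-\frac32$. The others have valuation at least $-1-\frac{p-2}{p-1}-\frac2{p-1}=-2-\frac1{p-1}$.
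\end{proof}

\begin{lemma}\label{lem:red}
If $F\in\cW_0$ (respectively $\cW_1$) is integral, then its reduction $\overline F$ lies in $\eta^{-1}\overline\bM_k$ (respectively $\eta^{-p}\overline\bM_k$) for some $k\equiv w\pmod{p-1}$.
\end{lemma}
\begin{proof}
The form $(\eta(\tau)^p/\eta(p\tau))^2$ has weight $p-1$ on $\Gamma_0(p)$, is $\equiv1$, and vanishes at $0$. After multiplication by a power of it, the numerator $f$ of $F$ becomes holomorphic at both cusps. By Serre \cite[\S3.4]{Se73}, a holomorphic form of weight $k'$ and character $\chi_a$ on $\Gamma_0(p)$ reduces to a level one form of weight $\equiv k'+a\pmod{p-1}$. Here $k'+a\equiv w$. Finally $\eta(p\tau)\equiv\eta^p$.
\end{proof}

\subsection{The operator $U$ on the supersingular annuli}
We use two standard facts about the modular curve of $\Gamma(3)\cap\Gamma_0(p)$ over $\C_p$. The level $3$ structure serves only to remove automorphisms.

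(A) In the model of Deligne and Rapoport \cite[VI.6]{DR}, the special fibre consists of two copies of the modular curve of level $3$. One contains the cusp $\infty$ and the other the cusp $0$. They cross at the supersingular points with local equation $xx'=p$. The points reducing to a crossing form an annulus $0<v_p(x)<1$, where we choose $x$ to be a uniformizer on the component of $\infty$. For rational $0<h<1$, let $\mathscr S_h$ be the set of $\tau\in\uhp$ lying over a point with $v_p(x)=h$ on one of these annuli.

(B) If $\tau\in\mathscr S_h$ and $h<h_0:=p/(p+1)$, then $(\tau+m)/p\in\mathscr S_{h/p}$ for every integer $m$. This is the Katz-Lubin theorem on quotients by noncanonical subgroups; see \cite[Theorem 3.10.7]{Ka} and \cite[Theorem 3.3 and \S4]{Bu}.

For nonzero $F$ in $\cW_0$ or $\cW_1$ define
\[
\nu_F(h):=\inf_{\tau\in\mathscr S_h}v_p\left(\frac{F(\tau)}{\eta(\tau)^{2\kappa}}\right),\qquad\nu_F(0):=v_p(F),\qquad\nu_F(1):=v_p(F|J).
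\]
We put $\nu_F=+\infty$ if $F=0$.

\begin{lemma}\label{lem:nu}
Let $F\neq0$ lie in $\cW_0$ or $\cW_1$.
\begin{enumerate}
\item The function $\nu_F$ is continuous and concave on $[0,1]\cap\Q$.
\item If $F$ is integral and $\overline F\neq0$, the slope of $\nu_F$ at $0$ is $(\kappa-\fil\overline F)/(p-1)$.
\item For $0<h\leq h_0$ we have $\nu_{UF}(h)\geq\nu_F(h/p)+\kappa h/p-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Psi\neq0$ be a modular function on $\Gamma_0(p)$ without poles in $\uhp$. On each annulus it has a Laurent expansion $\sum c_ix^i$. The least valuation of $\Psi$ on the circle $v_p(x)=h$ is $\min_i(v_p(c_i)+ih)$, which is concave in $h$. Its limits at $h=0$ and $h=1$ are the valuations of $\Psi$ along the two components. By the $q$-expansion principle these are $v_p(\Psi)$ and $v_p(\Psi(-1/\tau))$. If $v_p(\Psi)=0$, the slope at $0$ is the order at the crossing of the reduction $\overline\Psi$ on the component of $\infty$.

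Take $\Psi=(F/\eta^{2\kappa})^{n}$ with $n=24(p-1)$. Minimizing over the annuli gives (1).

For (2), write $\overline F$ as in Lemma \ref{lem:red} with a numerator $f$ of least weight. Comparing $q$-expansions and weights, we see that $\overline\Psi$ is a power of $\Delta$ times
\[
f^{\,n}E_{p-1}^{\,n(\kappa-\fil\overline F)/(p-1)}.
\]
Since $f$ is not divisible by $E_{p-1}$, it is nonzero at some supersingular point. This proves (2).

The function $\Delta(\tau)/\Delta(p\tau)$ has valuations $0$ and $12$ along the two components. Applying the first paragraph to it and to its inverse gives $v_p(\eta(\tau)^2/\eta(p\tau)^2)=h$ on $\mathscr S_h$. Now let $\tau\in\mathscr S_h$ with $h<h_0$, and put $\tau_m=(\tau+24m)/p$. Then
\[
\frac{UF(\tau)}{\eta(\tau)^{2\kappa}}=\frac1p\sum_{m=0}^{p-1}\frac{F(\tau_m)}{\eta(\tau_m)^{2\kappa}}\left(\frac{\eta(\tau_m)}{\eta(p\tau_m)}\right)^{2\kappa}.
\]
By (B) we have $\tau_m\in\mathscr S_{h/p}$, which gives (3) for $h<h_0$. The case $h=h_0$ follows by continuity.
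\end{proof}

We now express the value at $h_0$ as a weight:
\[
K(F):=\kappa-\frac{p-1}{h_0}\,\nu_F(h_0).
\]
By definition, $K$ of a $\Z$-linear combination is at most the largest $K$ of its terms, and
\begin{equation}\label{eq:divide}
K(F/p)=K(F)+p-\frac1p.
\end{equation}

\begin{prop}\label{prop:K}
If $F$ is an integral element of $\cW_0$ or $\cW_1$, then
\[
\fil\overline F\leq K(F)\leq\kappa-(p-1)v_p(F|J)\qquad\text{and}\qquad K(UF)\leq p+\frac{K(F)-1}p.
\]
\end{prop}
\begin{proof}
If $\overline F\neq0$, then $\nu_F(0)=0$, and by concavity $\nu_F(h_0)/h_0$ is at most the slope at $0$. This is the first inequality. Since $\nu_F(0)\geq0$, concavity also gives $\nu_F(h_0)\geq h_0\nu_F(1)$, which is the second inequality. In the same way $\nu_F(h_0/p)\geq\nu_F(h_0)/p$. Lemma \ref{lem:nu}(3) now yields
\[
K(UF)\leq\kappa+\frac{K(F)-\kappa}p-\frac{(p-1)\kappa}p+\frac{p^2-1}p=p+\frac{K(F)-1}p.\qedhere
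\]
\end{proof}

\section{The main theorem}\label{sec:main}
Let $0<r<24$ be prime to $6$. The space $\eta^r\bM_k$ is stable under the half-integral weight Hecke operator $T_{p^2}$, taken in the variable $q^{1/24}$ \cite[\S3]{Ga10}. If the weight $k+r/2$ is at least $5/2$, then $T_{p^2}$ preserves integer coefficients and $T_{p^2}\equiv U^2\pmod p$.

Define integers $r_p$ and $w'$ by
\begin{align*}
r_p&\equiv-p\pmod{24},&&0<r_p<24,\\
w'&\equiv w\pmod{p-1},&&\tfrac{p+5}2\leq w'\leq\tfrac{3p+1}2.
\end{align*}
Consider the spaces
\[
V_0:=\eta^{23}\bM_{w-12},\qquad V_1:=\eta^{r_p}\bM_{w'-(p+r_p)/2}.
\]
Their weights are $w-\frac12\geq\frac72$ and $w'-\frac p2\geq\frac52$. Let $H_i\in\Z[X]$ be the characteristic polynomial of $T_{p^2}$ on $V_i$, with $H_i=1$ if $V_i=0$.

\begin{theorem}\label{thm:main}
Let $p\geq5$ be prime and let $(b,w)$ satisfy \eqref{eq:range}. In both the rank case and the crank case, for every $\alpha\geq1$,
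\begin{align}
\big(U^2H_0(U^2)\big)^\alpha F_{b,w}&\equiv0\pmod{p^{\alpha-\varepsilon}},\label{eq:even}\\
\big(U^2H_1(U^2)\big)^\alpha UF_{b,w}&\equiv0\pmod{p^{\alpha-\varepsilon}}.\label{eq:odd}
\end{align}
In particular, $c_{b,w}(n)\equiv0\pmod{p^{\alpha-\varepsilon}}$ in each of the following cases.
\begin{enumerate}
\item $w\in\{4,6,8,10,14\}$ and $p^{2\alpha}\mid24n-1$.
\item $w'-(p+r_p)/2$ is negative or equal to $2$, and $p^{2\alpha+1}\mid24n-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\cL_i$ be the additive group of integral $F\in\cW_i$ with $K(F)\leq2p+2$. By Propositions \ref{prop:cusp} and \ref{prop:K}, the form $G=p^\varepsilon UF_{b,w}$ satisfies $K(G)\leq\kappa+2p-1$. So $G\in\cL_1$. For $F\in\cL_i$, Proposition \ref{prop:K} gives
\begin{equation}\label{eq:bounds}
K(UF)\leq p+2+\frac1p,\qquad K(U^jF)\leq p+1+\frac1p+\frac1{p^2}\quad(j\geq2).
\end{equation}
In particular $U\cL_0\subseteq\cL_1$. We claim that
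\begin{equation}\label{eq:claim}
H_0(U^2)U\cL_1\subseteq p\cL_0,\qquad H_1(U^2)U^2\cL_1\subseteq p\cL_1.
\end{equation}

Let $F\in\cL_1$. By \eqref{eq:bounds} and Proposition \ref{prop:K} we have $\fil\overline{UF}<p+\frac52$. If $\overline{UF}\neq0$, this filtration is $\equiv w-\frac12\pmod{p-1}$ by Lemma \ref{lem:red}. As $w-\frac12+(p-1)\geq p+\frac52$, it is at most $w-\frac12$. Thus $\overline{UF}\in\eta^{-1}\overline\bM_w$. Only positive powers of $q$ occur, so the numerator is divisible by $\Delta$ and $\overline{UF}\in\overline V_0$.

By the Cayley-Hamilton theorem, $F'=H_0(U^2)UF$ is divisible by $p$. From \eqref{eq:bounds} and \eqref{eq:divide} we get
\[
K(F'/p)\leq\Big(p+2+\frac1p\Big)+\Big(p-\frac1p\Big)=2p+2.
\]
This proves the first inclusion.

Likewise $\fil\overline{U^2F}<p+\frac32\leq w'-\frac p2+(p-1)$. Hence $\overline{U^2F}\in\eta^{-p}\overline\bM_{w'}$. The numerator is divisible by $\Delta^{(p+r_p)/24}$, so $\overline{U^2F}\in\overline V_1$. The second inclusion follows as before.

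Applying \eqref{eq:claim} repeatedly to $G$ gives \eqref{eq:even} and \eqref{eq:odd}. In case (1) we have $V_0=0$, and in case (2) we have $V_1=0$.
\end{proof}

\section{The progressions $pn+k$}\label{sec:pn}
In this section we consider the rank and assume $p\geq13$. Put $\Theta=q\frac d{dq}$ and $P=(p+3)/2$. The indices $v$ and $w$ are even, and $w^*:=\min(w,p+3-w)$. The degrees of polynomials over $\F_p$ are taken to be less than $p$.

\subsection{Taylor coefficients}
With $z=2\pi iu$, write $\phi=\sum_{w\geq0}R_wz^{w-1}$. Then
\begin{equation}\label{eq:Rw}
R_w=\frac1{w!}\sum_{m,n}B_w(m+\tfrac12)N(m,n)q^{n-1/24}.
\end{equation}
As for holomorphic Jacobi forms \cite[\S3]{EZ}, we form the combinations
\begin{equation}\label{eq:xi}
\xi_w:=\sum_{s=0}^{w/2}\frac{3^s\,\Theta^sR_{w-2s}}{s!\,\prod_{i=0}^{s-1}(2w-5-2i)}.
\end{equation}
Thus $\xi_0=1/\eta$ and $\xi_2=R_2-3\Theta R_0$. By Andrews' formula for the smallest parts function \cite{An08},
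\begin{equation}\label{eq:spt}
\xi_2=-\sum_{n\geq0}\Big(\spt(n)+\frac{24n-1}{12}p(n)\Big)q^{n-1/24}.
\end{equation}
The rank-crank PDE \cite[Theorem 1.1]{AtG} reads $(\partial^2+6\Theta)\phi=2\eta^{-1}\sigma^{-3}$, where
\[
\sigma=z\exp\Big(\sum_{k\geq2}\frac{B_kE_k}{k\cdot k!}z^k\Big).
\]
If $\sigma^{-3}=\sum_wC_wz^{w-3}$, it says that
\begin{equation}\label{eq:rec}
(w-1)(w-2)R_w+6\Theta R_{w-2}=2C_w/\eta.
\end{equation}
Through \eqref{eq:rec} we regard $R_w$ as an element of weight $w-\frac12$ of the formal direct sum
\[
\cN=\eta^{-1}\Q[E_2,E_4,E_6]\oplus\Q[\Theta]\xi_2.
\]
It has $p$-integral coordinates for $w\leq p-3$. For $w\geq2$, the second component of $(w-1)!R_w$ is $(-6\Theta)^{w/2-1}\xi_2$.

Let $L$ act on the first summand as $12\,\partial/\partial E_2$, and on the second by $L\Theta^s\xi_2=s(s+\frac12)\Theta^{s-1}\xi_2$. By Ramanujan's equations, $L\Theta-\Theta L$ is multiplication by the weight. So for $X$ of weight $w-\frac12$,
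\begin{equation}\label{eq:comm}
L\Theta^sX=\Theta^sLX+s(w+s-\tfrac32)\Theta^{s-1}X.
\end{equation}
We have $LC_w=-\frac32C_{w-2}$, and induction with \eqref{eq:rec} gives $LR_w=-\frac32R_{w-2}$. Consequently
\begin{equation}\label{eq:LX}
L\sum_{s=0}^{w/2}a_s\Theta^sR_{w-2s}=\sum_{s=0}^{w/2-1}\Big((s+1)(w-s-\tfrac52)a_{s+1}-\tfrac32a_s\Big)\Theta^sR_{w-2-2s}.
\end{equation}
Hence $L\xi_w=0$, and so $\xi_w\in\eta^{-1}\bM_w$ for $w\geq4$. It is $p$-integral for $w\leq P$. When $\dim\bM_w=1$, it is determined by the term $n=0$ of \eqref{eq:Rw}:
\begin{equation}\label{eq:values}
\begin{aligned}
\xi_4&=\frac{E_4}{180\,\eta},&\xi_6&=-\frac{E_6}{15120\,\eta},\\
\xi_8&=\frac{13E_8}{9979200\,\eta},\qquad&\xi_{10}&=-\frac{227E_{10}}{7783776000\,\eta}.
\end{aligned}
\end{equation}

\subsection{The mock modular part modulo $p$}
Let $\cM=\eta^{-1}\overline\bM$. This space is stable under $\Theta$. If $F$ has weight $k'$, then $\Theta F-\frac{k'}{12}E_2F$ is modular of weight $k'+2$. It follows, as in integral weight, that
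\begin{equation}\label{eq:theta}
\fil\Theta F\leq\fil F+p+1,\quad\text{with equality if }\fil F\not\equiv0\pmod p.
\end{equation}
For $\lambda\in\F_p$ put $\Pi_\lambda=1-(\Theta-\lambda)^{p-1}$. It projects onto the exponents $\equiv\lambda$.

Let $Y=\sum_{n\geq1}\sigma_{p-2}(n)q^n$, reduced modulo $p$. Since $n\sigma_{p-2}(n)\equiv n^{p-1}\sigma_1(n)$, we have $\Theta Y\in\overline\bM$. Serre \cite[\S1.3]{Se73} shows that $Y-Y^p$ lies in the weight zero part of $\overline\bM$, while $Y$ is not in the fraction field of that part. So $Y$ has degree $p$ over that field. The fraction field of $\overline\bM$ has degree $(p-1)/2$ over it, and therefore does not contain $Y$.

For $w\geq2$, the formula of \cite{ASD} for $\sum_nN(m,n)q^n$ gives
\begin{equation}\label{eq:lambert}
\Lambda_w:=(w-1)!R_w-\frac{B_w(\frac12)}{w\,\eta}=\frac2\eta\sum_{j\geq1}\ \sum_{\mu=\frac12,\frac32,\dots}(-1)^{j-1}\mu^{w-1}q^{3j^2/2+j\mu}.
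\end{equation}
The next lemma is close to results of Bringmann, Garvan and Mahlburg \cite[\S7]{BGM}.

\begin{lemma}\label{lem:star}
Modulo $p$, the series $\Lambda_w-(-6\Theta)^{w/2-1}\xi_2$ lies in $\cM$ for $2\leq w\leq p-3$, and in $-2Y/\eta+\cM$ for $w=p-1$. Moreover
\[
\xi^*:=\big(1-(-6\Theta)^{(p-1)/2}\big)\xi_2\in\eta^{-1}\overline\bM_{p+1}.
\]
\end{lemma}
\begin{proof}
The case $w\leq p-3$ is clear. A polynomial $g$ in $E_2,E_4,E_6$, homogeneous of weight at most $p+1$, is $p$-integral as soon as $Lg$ and the $q$-expansion of $g$ are. Let $\beta=B_{p-1}(\frac12)/(p-1)$. Then $v_p(\beta)=-1$ and $\beta(E_{p-1}-1)\equiv-2Y$. Our remark shows that
\[
(p-2)!R_{p-1}-(-6\Theta)^{(p-3)/2}\xi_2-\beta E_{p-1}/\eta
\]
is $p$-integral in $\cN$. This settles the case $w=p-1$. It also shows that $p!R_{p-1}$ is congruent in $\cN$ to a multiple of $E_{p-1}/\eta$.

Now define $g$ by $g/\eta=p!R_{p+1}-(-6\Theta)^{(p-1)/2}\xi_2$. By what we just proved, $Lg$ is congruent to a multiple of $E_{p-1}$. By \eqref{eq:lambert} and the congruences of Fermat and Kummer, $p!R_{p+1}\equiv R_2=\xi_2-E_2/(8\eta)$ as $q$-series. So $g$ is $p$-integral, and it is congruent to a multiple of $E_2E_{p-1}$ plus an element of $\overline\bM_{p+1}$. Since $E_2\equiv E_{p+1}$, we obtain $\eta\xi^*\equiv g+E_2/8\in\overline\bM_{p+1}$.
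\end{proof}

If $-6\lambda$ is zero or a nonsquare, then $\Pi_\lambda\xi_2$ equals $\Pi_\lambda\xi^*$ or $\frac12\Pi_\lambda\xi^*$, and so lies in $\cM$. The other classes behave differently.

\begin{lemma}\label{lem:nonmod}
If $-6\lambda=\mu_0^2\neq0$ in $\F_p$, then $\Pi_\lambda\xi_2\notin\cM+Y\cM$.
\end{lemma}
\begin{proof}
Suppose otherwise. Choose $Q\in\F_p[X]$ of degree at most $(p-3)/2$ that is $1$ at $\mu_0^2$ and $0$ at the other nonzero squares. Then $\Pi_\lambda\xi_2-Q(-6\Theta)\xi_2$ lies in $\F_p[\Theta]\xi^*\subseteq\cM$. Let $f\colon\F_p\to\F_p$ take the values $\pm1$ at $\pm2\mu_0$ and $0$ elsewhere, so that $\mu Q(\mu^2)=\mu_0f(2\mu)$. By Lemma \ref{lem:star} and \eqref{eq:lambert},
\[
\sum_na(n)q^n:=\sum_{j,\mu}(-1)^{j-1}f(2\mu)q^{j(3j+2\mu)/2}\in\overline\bM+Y\overline\bM.
\]
The series $Y$ is a unit times $(E_{p-1}-1)/p$. So $p\sum a(n)q^n$ is congruent modulo $p^2$ to a finite sum of $p$-integral modular forms of level one.

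By Serre \cite[6.4]{Se76} there are infinitely many primes $l\equiv-1\pmod p$ such that $T_l$ annihilates all these forms modulo $p^2$. (One takes the primes whose Frobenius in a suitable number field is complex conjugation.) For such $l$ we have $a(lt)=0$ whenever $l\nmid t$.

Let $t>6$ be a prime different from $p$, and take $l>6t$. The terms contributing to $a(lt)$ are those with $j=1,2,t,2t$. Hence
\[
f(t+6)+f(6t+1)-f(2t+3)-f(3t+2)=0.
\]
By Dirichlet's theorem this holds for all $t\in\F_p^\times$. Multiply by $t$ and sum over $t$. Since $\sum_tt\,f(ct+d)=4\mu_0/c$ for $c\neq0$, we get $4\mu_0(1+\frac16-\frac12-\frac13)=0$. This is false.
\end{proof}

\subsection{The criterion}
We first find a substitute for $\xi_v$ in the range $v>P$, where \eqref{eq:xi} has $p$ in a denominator.

\begin{prop}\label{prop:reflect}
For $v=0$ and for $4\leq v\leq p-3$ there is a combination $X_v=R_v+\sum_{s\geq1}a_s\Theta^sR_{v-2s}$ with $a_s\in\F_p$ that lies in $\eta^{-1}\F_p[E_2,E_4,E_6]$ and satisfies
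\begin{equation}\label{eq:fil}
\fil\Theta^jX_v\leq v-\tfrac12+2j+(p-1)(j+v-P)
\end{equation}
for $\max(0,P-v)\leq j\leq p-1$. Equality holds if $v\geq4$ and $\Theta\xi_{v^*}\not\equiv0$.
\end{prop}
\begin{proof}
The right side of \eqref{eq:fil} increases by $p+1$ with $j$ and is $\equiv j+1\pmod p$. By \eqref{eq:theta} it suffices to treat the least $j$.

Let $v\leq P$ and take $X_v=\xi_v$. By \eqref{eq:comm} we have $L\Theta^{P-v}\xi_v\equiv0$. So $\Theta^{P-v}\xi_v\in\eta^{-1}\overline\bM_{p+3-v}$, which is \eqref{eq:fil}. If $\Theta\xi_v\not\equiv0$, this form is nonzero. For $v\geq6$ we have $p+3-v<p-1$, so its filtration cannot be smaller. For $v=4$ a smaller filtration would make it a nonzero multiple of $1/\eta$. Then $\Pi_0(1/\eta)=0$, contrary to \cite{AB}.

Let $v=P+e$ with $e\geq1$, so that $v^*=v-2e\geq6$. In \eqref{eq:LX} with $w=v$, the factor $(s+1)(v-s-\frac52)$ vanishes modulo $p$ only for $s=e-1$. Starting from $a_0=1$, choose $a_1,\dots,a_{e-1}$ so that the terms with $s<e-1$ vanish. These $a_s$ are nonzero. The term with $s=e-1$ is then $c\,\Theta^{e-1}R_{v^*}$, where $c=-\frac32a_{e-1}\neq0$. Put $a_e=0$. The remaining terms can be prescribed freely by choosing $a_{e+1},a_{e+2},\dots$, and we arrange that
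\[
LX_v=c\,\Theta^{e-1}\xi_{v^*}.
\]
The right side has no component in $\F_p[\Theta]\xi_2$, whereas $L\Theta^{v/2-1}\xi_2\not\equiv0$. So $X_v$ has no such component either. By \eqref{eq:comm},
\[
L^eX_v=c\prod_{s=1}^{e-1}s\big(v^*+s-\tfrac32\big)\cdot\xi_{v^*},
\]
and no factor of the product vanishes modulo $p$. Thus $X_v$ has degree at most $e$ in $E_2$, and the coefficient of $E_2^e$ is a unit times $\xi_{v^*}$. Replacing $E_2$ by $E_{p+1}/E_{p-1}$ gives $\fil X_v\leq v-\frac12+e(p-1)$. If $\xi_{v^*}\not\equiv0$, it is not divisible by $E_{p-1}$ because $v^*<p-1$. Then equality holds.
\end{proof}

Every linear congruence among the rank counts on $pn+k$, with $0\leq k<p$, can be written as
\begin{equation}\label{eq:rel}
\sum_{s=0}^{p-1}Q(s)N(s,p,pn+k)\equiv0\pmod p\qquad\text{for all }n\geq0,
\end{equation}
where $Q\neq0$ is an even polynomial over $\F_p$.

\begin{theorem}\label{thm:crit}
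Let $p\geq13$. If \eqref{eq:rel} holds and $w=\deg Q\geq4$, then $w\leq p-3$ and $\Theta\xi_{w^*}\equiv0\pmod p$.
\end{theorem}
\begin{proof}
Put $\lambda=k-\frac1{24}$ and $\Pi=\Pi_\lambda$.

Suppose first that $w=p-1$. The series $\sum Q(m)N(m,n)q^{n-1/24}$ is a combination of $1/\eta,\Lambda_2,\dots,\Lambda_{p-1}$ in which the last one occurs. Since $\Theta Y\in\overline\bM$, we have $\Pi(Y/\eta)-Y\Pi(1/\eta)\in\cM$. So \eqref{eq:rel} and Lemma \ref{lem:star} give
\[
c\,\Pi\xi_2+Y\Pi(1/\eta)\in\cM
\]
for some $c\in\F_p$. Either $\Pi\xi_2\in\cM$, or $c=0$ by Lemma \ref{lem:nonmod}. In both cases $Y\Pi(1/\eta)\in\cM$. But $\Pi(1/\eta)\neq0$ by \cite{AB}. So $Y$ lies in the fraction field of $\overline\bM$, a contradiction.

Now let $w\leq p-3$ and suppose that $\Theta\xi_{w^*}\not\equiv0$. Put $X_2=\xi_2$. On the image of $\Pi$ the operator $\Theta$ is a scalar, so \eqref{eq:rel} becomes
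\begin{equation}\label{eq:rel2}
\Pi\sum_{v\leq w}\alpha_vX_v=0,\qquad\alpha_w\neq0.
\end{equation}
If $-6\lambda$ is a nonzero square, then $\alpha_2=0$ by Lemma \ref{lem:nonmod}. Otherwise $\Pi\xi_2$ is a multiple of $\Pi\xi^*$. So in all cases we may take $X_2=\xi^*$ instead. Then each $X_v$ is a homogeneous element of $\cM$ of weight $\equiv v-\frac12\pmod{p-1}$.

If $\lambda=0$, the component of weight $w-\frac12$ in \eqref{eq:rel2} gives $\Theta^{p-1}X_w=X_w$. As $X_w$ has degree at most $w/2$ in $E_2$, its filtration is at most $w-\frac12+(p-1)w/2$. This contradicts the equality in \eqref{eq:fil} for $j=p-1$.

If $\lambda\neq0$, then $\Pi=-\sum_{i=1}^{p-1}(\Theta/\lambda)^i$. Put $i_v=(w-v)/2+1$. The component of weight $w+\frac32$ in \eqref{eq:rel2} gives
\begin{equation}\label{eq:comp}
\sum_{v\leq w}\alpha_v\lambda^{-i_v}\Big(\Theta^{i_v}X_v+\Big(\frac\lambda p\Big)\Theta^{i_v+(p-1)/2}X_v\Big)=0.
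\end{equation}
Write the filtration of each term as $w+\frac32+(p-1)d$. For $v\neq2$, the term $\Theta^{i_v}X_v$ has degree at most $w/2+1$ in $E_2$, so $d\leq w/2+1$. The two terms with $v=2$ agree up to sign, and they obey the same bound by Lemma \ref{lem:star} and \eqref{eq:theta}. For the remaining terms, \eqref{eq:fil} gives $d\leq(w+v)/2$, with equality when $v=w$. Since $w>w/2+1$, exactly one term of \eqref{eq:comp} has the largest filtration. This is impossible.
\end{proof}

In the two corollaries below, the \emph{counts} are the sequences $N(s,p,pn+k)$ with $0\leq s<p/2$. The \emph{differences} are the sequences $NT(s,p,pn+k)-NT(p-s,p,pn+k)$ with $0<s<p/2$. By \eqref{eq:conj}, the difference with index $s$ is congruent to $-s$ times the count with index $s$.

\begin{cor}\label{cor:iff}
For a prime $p\geq17$ the following are equivalent.
\begin{enumerate}
\item For some $k$ the differences are linearly dependent modulo $p$.
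\item For some $k$ the counts are linearly dependent modulo $p$.
\item $\Theta\xi_w\equiv0\pmod p$ for some even $w$ with $4\leq w\leq(p+3)/2$.
\end{enumerate}
\end{cor}
\begin{proof}
Clearly (1) implies (2). If (3) holds, then $\Pi_{-1/24}\xi_w=0$. By \eqref{eq:Rw} and \eqref{eq:xi} this is a congruence \eqref{eq:rel} of degree $w$ with $k=0$. Taking $n=0$ shows that $Q(0)=0$, so (1) holds.

To see that (2) implies (3), it suffices by Theorem \ref{thm:crit} to exclude $\deg Q\leq2$. Degree $0$ is excluded by \cite{AB}. Suppose that $\deg Q=2$. Then \eqref{eq:rel2} holds with $w=2$, and by Lemma \ref{lem:nonmod} the number $-6\lambda$ is zero or a nonsquare. If $\lambda=0$, separating weights gives $\Pi_0\xi_2=0$.

If $-6\lambda$ is a nonsquare, the two terms with $v=2$ in \eqref{eq:comp} are equal. So for some $c\in\F_p$,
\[
\Theta\xi^*=c\,(\Theta^2\pm\Theta^P)\eta^{-1}.
\]
Here $\eta\,\Theta^2\eta^{-1}=(2E_4-E_2^2)/576$ and $\eta\,\Theta^P\eta^{-1}\in\overline\bM_{p+3}$. Write $\xi^*=g/\eta$ with $g\in\overline\bM_{p+1}$. Comparing both sides in weight $2p+2$ shows that $E_{p-1}$ divides $E_{p+1}(g+cE_{p+1}/24)$. Since $\overline\bM_2=0$, we get $g=-cE_{p+1}/24$. But $g$ has no constant term, because $-6\cdot(-\frac1{24})$ is a square. Hence $\xi^*=0$, and again $\Pi_0\xi_2=0$.

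By \eqref{eq:spt}, $p$ then divides $\spt(n)$ whenever $p\mid24n-1$. Rolen \cite[Theorem 1.1]{Ro} proved that this happens only for $p=5,7,13$.
\end{proof}

\begin{cor}\label{cor:short}
Let $p\geq17$ and $0\leq k<p$. Any three of the counts are linearly independent modulo $p$, and so are any three of the differences. If $p\neq227$, the same holds for any four.
\end{cor}
\begin{proof}
If \eqref{eq:rel} involves at most $t\leq4$ counts, then $Q$, as a polynomial in $s^2$, has at least $(p+1)/2-t$ roots. So $w\geq p+1-2t\geq4$ and $w^*\leq2t+2$. By Theorem \ref{thm:crit}, $p$ divides the leading coefficient of $\xi_{w^*}$. By \eqref{eq:values} this forces $w^*=10$ and $p=227$.
\end{proof}

\section{Examples}\label{sec:ex}
The character in \eqref{eq:defc} is the Legendre symbol when $w-1-b=(p-1)/2$. The table lists the weights \eqref{eq:X} in four such cases, all covered by Theorem \ref{thm:main}(1) with $\varepsilon=0$.
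\[
\begin{array}{ccc|l}
p&b&w&X(0),X(1),\dots,X(\frac{p-1}2)\\\hline
11&0&6&-2,-1,0,1,0,1\\
19&0&10&-2,-1,-2,-1,0,1,2,1,0,1\\
13&1&8&0,1,2,1,0,1,0\\
17&1&10&0,1,0,-1,-2,-1,-2,-1,0
\end{array}
\]
Both $X(s)$ and $d_b(s,n)$ are even in $s$ for $b=0$ and odd for $b=1$. The first and third rows give \eqref{eq:ex11} and \eqref{eq:ex13}. The last row says, for $p=17$ and $17^{2\alpha}\mid24n-1$, that
\[
d_1(1,n)\equiv d_1(3,n)+2d_1(4,n)+d_1(5,n)+2d_1(6,n)+d_1(7,n)\pmod{17^\alpha}.
\]

For $\alpha=1$ the theorem can be compared with the moment congruences. Let $b=0$ and $w<p-1$. From \eqref{eq:X} one finds $X(0)=(1-\chi(2))B_{1,\chi}$. Together with Kummer's congruence $B_{1,\chi}\equiv B_w/w$, this gives
\[
X(m)\equiv\frac{2^{w-1}}wB_w(m+\tfrac12)\pmod p.
\]
Now $784B_6(m+\frac12)+620B_4(m+\frac12)=784m^6-360m^4+33m^2$. So for $p\geq11$, Theorem \ref{thm:main} and \eqref{eq:conj} yield
\[
\sum_{s=1}^{p-1}(784s^5-360s^3+33s)\,NT(s,p,n)\equiv0\pmod p\qquad\text{if }p^2\mid24n-1.
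\]
This first layer can also be deduced from \cite{WY}; compare \cite{Mao}. By Theorem \ref{thm:crit} and \eqref{eq:values}, for no $p\geq13$ does it hold on a whole progression $pn+k$.

Finally, replace $\Theta$ by $-\frac1{24}$ in \eqref{eq:xi}. In $286\cdot10!\,\xi_{10}$, the weight attached to $N(m,n)$ then becomes
\[
286m^{10}-1287m^8+2310m^6-1902m^4+593m^2-\tfrac{454}{15}.
\]
By \eqref{eq:values} we have $\xi_{10}\equiv0\pmod{227}$, and \eqref{eq:227} follows from \eqref{eq:conj}. In the same way, the factor $13$ in $\xi_8$ gives congruences of degree $8$ modulo $13$. By Theorem \ref{thm:crit}, every congruence \eqref{eq:rel} modulo $13$ of degree greater than $2$ has degree exactly $8$.

\begin{thebibliography}{99}
\bibitem{AB} S. Ahlgren and M. Boylan, Arithmetic properties of the partition function, Invent. Math. 153 (2003), 487--502.
\bibitem{An08} G. E. Andrews, The number of smallest parts in the partitions of $n$, J. Reine Angew. Math. 624 (2008), 133--142.
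\bibitem{An21} G. E. Andrews, The Ramanujan-Dyson identities and George Beck's congruence conjectures, Int. J. Number Theory 17 (2021), 239--249.
\bibitem{AnG} G. E. Andrews and F. G. Garvan, Dyson's crank of a partition, Bull. Amer. Math. Soc. 18 (1988), 167--171.
\bibitem{At} A. O. L. Atkin, Proof of a conjecture of Ramanujan, Glasgow Math. J. 8 (1967), 14--32.
\bibitem{AtG} A. O. L. Atkin and F. G. Garvan, Relations between the ranks and cranks of partitions, Ramanujan J. 7 (2003), 343--366.
\bibitem{ASD} A. O. L. Atkin and P. Swinnerton-Dyer, Some properties of partitions, Proc. London Math. Soc. (3) 4 (1954), 84--106.
\bibitem{BGM} K. Bringmann, F. Garvan and K. Mahlburg, Partition statistics and quasiweak Maass forms, arXiv:0803.1891.
\bibitem{BO} K. Bringmann and K. Ono, Dyson's ranks and Maass forms, Ann. of Math. 171 (2010), 419--449.
\bibitem{Bu} K. Buzzard, Analytic continuation of overconvergent eigenforms, J. Amer. Math. Soc. 16 (2003), 29--55.
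\bibitem{Ca} F. Calegari, Congruences between modular forms, Arizona Winter School notes, 2013.
\bibitem{CMO} S. H. Chan, R. Mao and R. Osburn, Variations of Andrews-Beck type congruences, J. Math. Anal. Appl. 495 (2021), 124771.
\bibitem{CCG} D. Chen, R. Chen and F. Garvan, Congruences modulo powers of $5$ and $7$ for the crank and rank parity functions and related mock theta functions, arXiv:2407.07107.
\bibitem{CZ} R. Chen and X.-J. Zhu, Transformation properties of Andrews-Beck $NT$ functions and generalized Appell-Lerch series, arXiv:2407.20790.
\bibitem{Ch1} S. Chern, Weighted partition rank and crank moments. I. Andrews-Beck type congruences, preprint.
\bibitem{Ch3} S. Chern, Weighted partition rank and crank moments. III. A list of Andrews-Beck type congruences modulo 5, 7, 11 and 13, Int. J. Number Theory 18 (2022).
\bibitem{DR} P. Deligne and M. Rapoport, Les sch\'emas de modules de courbes elliptiques, Lecture Notes in Math. 349, Springer, 1973, 143--316.
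\bibitem{Up} Divisibility of Fourier coefficients and the $U_p$-operator on weakly holomorphic modular forms, preprint, arXiv:2612.46162.
\bibitem{EZ} M. Eichler and D. Zagier, The Theory of Jacobi Forms, Birkh\"auser, 1985.
\bibitem{FKO} A. Folsom, Z. A. Kent and K. Ono, $\ell$-adic properties of the partition function, Adv. Math. 229 (2012), 1586--1609.
\bibitem{Ga88} F. G. Garvan, New combinatorial interpretations of Ramanujan's partition congruences mod 5, 7 and 11, Trans. Amer. Math. Soc. 305 (1988), 47--77.
\bibitem{Ga10} F. G. Garvan, Congruences for Andrews' smallest parts partition function and new congruences for Dyson's rank, Int. J. Number Theory 6 (2010), 281--309.
\bibitem{HM} N. Hong and R. Mao, Andrews-Beck type congruences modulo powers of 5, arXiv:2303.05268.
\bibitem{Ka} N. M. Katz, $p$-adic properties of modular schemes and modular forms, Lecture Notes in Math. 350, Springer, 1973, 69--190.
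\bibitem{KO} I. Kiming and J. B. Olsson, Congruences like Ramanujan's for powers of the partition function, Arch. Math. 59 (1992), 348--360.
\bibitem{Mah} K. Mahlburg, Partition congruences and the Andrews-Garvan-Dyson crank, Proc. Natl. Acad. Sci. USA 102 (2005), 15373--15376.
\bibitem{Mao} R. Mao, Congruences for Andrews-Beck partition statistics modulo powers of primes, Adv. in Appl. Math. 146 (2023).
\bibitem{Ro} L. Rolen, Class polynomial obstructions to canonical congruences for the smallest parts function, arXiv:2610.27145.
\bibitem{Se73} J.-P. Serre, Formes modulaires et fonctions z\^eta $p$-adiques, Lecture Notes in Math. 350, Springer, 1973, 191--268.
\bibitem{Se76} J.-P. Serre, Divisibilit\'e de certaines fonctions arithm\'etiques, Enseign. Math. 22 (1976), 227--260.
\bibitem{WY} L. Wang and Y. Yang, Moments of ranks and cranks, and quotients of Eisenstein series and the Dedekind eta function, arXiv:1902.00361.
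\bibitem{Wa} G. N. Watson, Ramanujans Vermutung \"uber Zerf\"allungsanzahlen, J. Reine Angew. Math. 179 (1938), 97--128.
\bibitem{Zw} S. Zwegers, Multivariable Appell functions and nonholomorphic Jacobi forms, Res. Math. Sci. 6 (2019).
\end{thebibliography}

\end{document}
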